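\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\capa}{\operatorname{Cap}}
\renewcommand{\div}{\operatorname{div}}

\title[Monotonicity of the $p$-capacity]{Monotonicity of the $p$-capacity and a converse to Maz'ya's inequality under non-negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete 3-manifold with non-negative scalar curvature and compact boundary. For $1<p<q<3$ we prove a sharp inequality between the $p$-capacity and the $q$-capacity of the boundary, with equality on Schwarzschild. It requires neither asymptotic flatness nor a Ricci bound. In particular, the normalized $p$-capacity of a connected horizon decreases with $p$, which answers a question of Mazurowski and Yao. As an application, we show that on a complete 3-manifold with non-negative scalar curvature, finitely many ends and finite first Betti number, the $L^q$ Sobolev inequality for any one $q<3$ implies the isoperimetric inequality. If there is one end and $b_1=0$, the normalized isoperimetric constant is at least the normalized isocapacitary constant.
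\end{abstract}

\maketitle

\section{Introduction}

The $p$-capacities of a surface form a family of measures of its size, beginning with enclosing area at $p=1$ and passing through electrostatic capacity at $p=2$. When the surface is the horizon $\Sigma$ of an asymptotically flat 3-manifold with non-negative scalar curvature, each of them bounds the ADM mass from below. For $p=1$ this is the Riemannian Penrose inequality of Huisken--Ilmanen \cite{HI} and Bray \cite{Bray}, and for $p=2$ it is Bray's mass-capacity inequality \cite{Bray}. For a connected horizon and $1<p<3$, the bound reads
\begin{equation}\label{eq:f}
m_{\mathrm{ADM}}\ge f(p):=2\left(\frac{C_p}{K_p}\right)^{\frac1{3-p}},
\end{equation}
where $C_p$ is the $p$-capacity of $\Sigma$ and $K_p$ is that of the mass 2 Schwarzschild horizon. Xiao \cite{Xiao} proved \eqref{eq:f} by inverse mean curvature flow, extending work of Bray and Miao \cite{BM}. Mazurowski--Yao \cite{MY} and Xia--Yin--Zhou \cite{XYZ} later gave proofs by $p$-harmonic functions. Mazurowski and Yao asked how $f(p)$ depends on $p$, and in particular whether it is monotone.

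A comparison between different values of $p$ is also at the heart of an older problem. By Maz'ya's theory \cite{Mazya}, the Sobolev inequality
\begin{equation}\label{eq:sobolev}\tag{$S_p$}
\|\varphi\|_{L^{3p/(3-p)}}\le C\|\grad\varphi\|_{L^p},\qquad \varphi\in C_c^\infty(M),
\end{equation}
is equivalent to a lower bound for $p$-capacity in terms of volume. The case $p=1$ is the isoperimetric inequality, and it implies all the others. The converse is false in general (Coulhon--Ledoux \cite{CoL}). It holds when the Ricci curvature is non-negative (Varopoulos \cite{Var2}); see Milman \cite{Milman} and He \cite{He} for other converses under Ricci bounds. The gradient estimates and volume comparison behind such results are not available under a bound on scalar curvature.

In this paper we prove one comparison theorem that addresses both problems. Let $(M^3,g)$ be complete, connected and non-compact, with compact non-empty boundary $\Sigma$. Put
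\[
C_p=\inf\left\{\int_M|\grad\varphi|^p:\ \varphi\in \operatorname{Lip}_c(M),\ \varphi=1\text{ on }\Sigma\right\},
\]
and consider the problem
\begin{equation}\label{eq:u}
\lap_pu=0\ \text{ in }M,\qquad u=1\ \text{ on }\Sigma,\qquad u\to0\ \text{ at infinity}.
\end{equation}
It has a solution for all $1<p<3$ if $M$ is asymptotically flat. Mean curvature is always taken with respect to the normal pointing towards infinity, $H_\pm$ are its positive and negative parts, and $|\cdot|$ denotes area or volume.

\begin{definition}
For $\theta\ge0$, let $M_\theta$ be the Schwarzschild exterior
\[
\Big([1,\infty)\times S^2,\ \frac{dr^2}{1-(1-\theta)/r}+r^2g_{S^2}\Big),
\]
and let $K_p(\theta)$ be the $p$-capacity of its boundary. This boundary has area $4\pi$ and $\int H^2=16\pi\theta$. It is a horizon if $\theta=0$ and a Euclidean sphere if $\theta=1$.
\end{definition}

\begin{theorem}\label{thm:main}
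Suppose that $M$ has non-negative scalar curvature, $e<\infty$ ends, $n$ boundary components and finite first Betti number. Set $N=b_1(M)+e+n-1$, and choose $\theta\ge0$ with $\int_\Sigma H_+^2\le16\pi N\theta$. Let $1<p<q<3$, and assume that \eqref{eq:u} has a solution for the exponent $p$. Then
\begin{equation}\label{eq:main}
\left(\frac{C_q}{NK_q(\theta)}\right)^{\frac1{3-q}}\le\left(\frac{C_p}{NK_p(\theta)}\right)^{\frac1{3-p}}\le\left(\frac{|\Sigma|}{4\pi N}\right)^{\frac12}.
\end{equation}
When $N=1$, the first inequality is an equality if and only if $M$ is homothetic to $M_\theta$.
\end{theorem}

To our knowledge the first inequality in \eqref{eq:main} is new even for the exterior of a domain in $\R^3$. For asymptotically flat $M$ with $N=1$, the second is the inequality of \cite{BM,Xiao,XYZ}. Its validity without asymptotic flatness is what we need for the Sobolev problem. Taking $\theta=0$ answers the question of \cite{MY}.

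\begin{corollary}\label{cor:f}
Let $M^3$ be complete and asymptotically flat with one end, non-negative scalar curvature, $b_1(M)=0$ and minimal boundary $\Sigma$.
\begin{itemize}
\item[(i)] If $\Sigma$ is connected, then $f$ is strictly decreasing on $(1,3)$, unless $M$ is Schwarzschild, in which case $f$ is constant.
\item[(ii)] If $\Sigma$ has $N$ components, then $f(q)\le N^{\frac1{3-q}-\frac1{3-p}}f(p)$ for $1<p<q<3$. The factor is optimal for all $N$, $p$ and $q$.
\end{itemize}
\end{corollary}

For orientable $M$, the condition $b_1(M)=0$ is equivalent to the hypothesis $H_2(M,\Sigma)=0$ of \cite{MY}. It holds whenever $\Sigma$ is outermost \cite{HI}. So for a connected outermost horizon the inequalities \eqref{eq:f} form a chain,
\[
m_{\mathrm{ADM}}\ge\sqrt{|\Sigma|/16\pi}\ge f(p)\ge f(q),\qquad 1<p<q<3.
\]

We turn to manifolds without boundary.

\begin{definition}
For a compact smooth domain $E\subset M$, let $r_V(E)$, $r_1(E)$ and $r_p(E)$ be the radii of the Euclidean balls with the same volume, boundary area and $p$-capacity as $E$, respectively. For $1\le p<3$ set
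\[
\kappa_p=\inf_E\frac{r_p(E)}{r_V(E)}.
\]
\end{definition}

Small balls show that $\kappa_p\le1$, and equality holds in $\R^3$. Moreover $\kappa_p>0$ if and only if \eqref{eq:sobolev} holds, and Maz'ya's inequality gives $\kappa_q\ge\kappa_1^{2q/(3-q)}$ on every manifold \cite{Mazya}. Scalar curvature supplies a bound in the other direction.

\begin{theorem}\label{thm:iso}
Let $M^3$ be complete, connected, non-compact and without boundary. Suppose that $M$ has non-negative scalar curvature, $e<\infty$ ends and finite first Betti number, and set $N=b_1(M)+e$. Then
\[
\kappa_q\le N^{\frac{q-1}{2(3-q)}}\,\kappa_1\qquad\text{for all }1<q<3.
\]
In particular $\kappa_q\le\kappa_1$ if $M$ has one end and $b_1(M)=0$.
\end{theorem}

The constant $1$ in the last statement is attained by $\R^3$. For $q=2$ the factor $\sqrt N$ has the optimal order; see Remark~\ref{rem:ends}.

\begin{corollary}\label{cor:sobolev}
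On a manifold as in Theorem~\ref{thm:iso}, the inequalities \eqref{eq:sobolev} with $1\le p<3$ are all equivalent. For example, if $\|\varphi\|_6^2\le \mathcal S\|\grad\varphi\|_2^2$ for all $\varphi\in C_c^\infty(M)$, then every compact smooth domain $E$ satisfies
\[
|\bd E|\ge\frac{|E|^{2/3}}{4\pi N\mathcal S^2}.
\]
\end{corollary}

By \cite{Var1}, these conditions are also equivalent to the bound $Ct^{-3/2}$ for the heat kernel. If $M$ is orientable, a theorem of Xu \cite{Xu} then shows that any one of them yields a proper weak inverse mean curvature flow from every bounded smooth domain.

\subsection{Outline of proof}

We work with the function
\[
J(s)=\int_{\{u=s\}}|\grad u|^2\,da,\qquad 0<s\le1.
\]
In the notation of \cite{MY}, $W(t)=(p-1)^2J(s)/s^2$ with $t=(1-p)\log s$. When there are no critical points and the level sets are connected, their differential inequality for $W$ becomes
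\begin{equation}\label{eq:formal}
J''\ge\sigma\frac{(J')^2}{J}-4\pi k,\qquad\text{where}\quad k=\frac{3-p}{p-1},\quad\sigma=\frac12+\frac1{4k}.
\end{equation}
The constants $k$ and $\sigma$ keep these values throughout. Inequality \eqref{eq:formal} belongs to a line of work that includes Stern \cite{Stern}, Munteanu--Wang \cite{MW1}, Chan--Chu--Lee--Tsang \cite{CCLT}, Agostiniani--Mantegazza--Mazzieri--Oronzio \cite{AMMO} and Hirsch--Miao--Tam \cite{HMT}. Because we integrate over all level sets, we need it in the sense of distributions. Section~\ref{sec:band} proves this form on compact regions, using the regularization of \cite{AMMO}. Related weak formulas appear in \cite{BPP}.

The main difficulty is at infinity. Inequality \eqref{eq:formal} has solutions with $J(0)>0$, and these do occur on incomplete manifolds. They are usually excluded by an asymptotic expansion or by a gradient estimate, and we have neither. In Section~\ref{sec:infinity} we show that every complete 3-manifold is exhausted by regions whose boundaries have $\int H_-^2$ as small as we like. On these regions the error terms in \eqref{eq:formal} have bounded integral, and completeness then forces $J(0)=0$. The boundaries are $\mu$-bubbles in the sense of Gromov \cite{Gromov}. Munteanu and Wang \cite{MW2} have recently combined $\mu$-bubbles with harmonic functions to study the bottom of the spectrum and parabolicity.

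In Section~\ref{sec:comparison} a maximum principle shows that $J$ lies below its Schwarzschild counterpart at every level. For asymptotically flat manifolds, this comparison at the boundary is in \cite{MY,XYZ}. A function of $u$ then serves as a test function for the $q$-capacity. In Section~\ref{sec:iso} we apply Theorem~\ref{thm:main} to almost isoperimetric domains, whose mean curvature is controlled by a first variation, much as in Buser's work \cite{Buser}.

\subsection{Further Discussion}

Our arguments use the Gauss--Bonnet theorem and are confined to dimension three. They do not address the higher dimensional conjecture in \cite{MY}. We also do not know the best function of $\kappa_1$ in Theorem~\ref{thm:iso} (see Remark~\ref{rem:refined}), or whether $\kappa_q\le\kappa_p$ for all $1<p<q<3$ when $N=1$.

\section{A Differential Inequality on Bands}\label{sec:band}

In Sections~\ref{sec:band}--\ref{sec:comparison}, $X$ is a complete 3-manifold with scalar curvature $R\ge0$ and compact boundary $\Sigma$. We allow $X$ to be disconnected, provided each component is non-compact and has non-empty boundary. We fix $1<p<3$.

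\begin{definition}
A \emph{band} is a compact smooth domain $V\subset X$ containing a neighborhood of $\Sigma$, such that every component of $V$ meets $\Sigma$ and every component of $X\setminus V$ is unbounded. Its outer boundary is $S=\bd V\setminus\Sigma$. We say that $X$ has \emph{type} $N$ if the outer boundary of every band has at most $N$ components.
\end{definition}

\begin{lemma}\label{lem:type}
{\rm(i)} The manifold $M$ of Theorem~\ref{thm:main} has type $b_1(M)+e+n-1$.

{\rm(ii)} Let $M$ be as in Theorem~\ref{thm:iso}, and let $\Omega\subset M$ be a compact connected smooth domain whose complement has no bounded component. Then $M\setminus\operatorname{int}\Omega$ has type $b_1(M)+e$.
\end{lemma}

\begin{proof}
Cut $M$ along the outer boundary $S$ of a band. Form the graph with a vertex for each piece and an edge for each component of $S$. It is connected and $M$ maps to it surjectively on $\pi_1$, so the number of edges is at most $b_1(M)-1$ plus the number of vertices. At most $e$ pieces are unbounded. There are at most $n$ bounded pieces in case (i), and exactly one in case (ii).
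\end{proof}

From now on $X$ has type $N$. Let $V$ be a band, and let $v$ be the $p$-harmonic function on $V$ with $v=1$ on $\Sigma$ and $v=0$ on $S$. Testing the equation with functions of $v$ gives
\begin{equation}\label{eq:flux}
\int_{\{v=s\}}|\grad v|^{p-1}=\int_\Sigma|\grad v|^{p-1}=\int_V|\grad v|^p\qquad\text{for a.e. }s\in(0,1).
\end{equation}

\begin{proposition}\label{prop:band}
The function $J(s)=\int_{\{v=s\}}|\grad v|^2$ agrees almost everywhere with a Lipschitz function on $[0,1]$, whose values at $0$ and $1$ are the corresponding boundary integrals. For every $\lambda\in L^2(0,1)$,
\begin{equation}\label{eq:weak}
J''\ge\sigma(2\lambda J'-\lambda^2J)-4\pi Nk
\end{equation}
in the sense of distributions. Moreover,
\begin{equation}\label{eq:ends}
J'(1^-)\le k\int_\Sigma H|\grad v|,\qquad J'(0^+)\ge k\int_SH|\grad v|.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: regularization.} Let $v_\eps$ solve
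\[
\div\big((|\grad v_\eps|^2+\eps^2)^{\frac{p-2}2}\grad v_\eps\big)=0
\]
with the boundary values of $v$. It is smooth on $V$, and $v_\eps\to v$ in $C^1(V)$ by the uniform $C^{1,\alpha}$ estimates of \cite{DiB,Lieb}. By the Hopf lemma, $v_\eps$ has no critical points on $\bd V$. By the maximum principle, $\{v_\eps\ge s\}$ is a band for each regular value $s\in(0,1)$. Hence each regular level set has Euler characteristic at most $2N$.

Write $\phi=|\grad v_\eps|$. Where $\phi>0$, put $\nu=-\grad v_\eps/\phi$, and let $A$, $H$ and $K$ be the second fundamental form, mean curvature and Gauss curvature of the level sets. Integrals involving these quantities are taken over $\{\phi>0\}$. Since $\lap v_\eps=-\phi_\nu-H\phi$, the equation says that
\begin{equation}\label{eq:a}
\phi_\nu=-\frac{H\phi}{a},\qquad a=1+(p-2)\frac{\phi^2}{\phi^2+\eps^2}.
\end{equation}
Note that $a$ lies between $1$ and $p-1$, so $\frac1a-\frac14\ge\frac14$.

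\emph{Step 2: an integral inequality.} For $\tau>0$ let $\phi_\tau=(\phi^2+\tau^2)^{1/2}$ and
\[
Y_\tau=\frac{\grad^2v_\eps(\grad v_\eps)-(\lap v_\eps)\grad v_\eps}{\phi_\tau}.
\]
The Bochner formula gives
\[
\div Y_\tau=\frac{|\grad^2v_\eps|^2-|\grad\phi_\tau|^2}{\phi_\tau}+\frac{\ric(\grad v_\eps,\grad v_\eps)-(\lap v_\eps)^2}{\phi_\tau}+\frac{\lap v_\eps\,\grad^2v_\eps(\grad v_\eps,\grad v_\eps)}{\phi_\tau^3}.
\]
The first term is non-negative. The equation implies $|\lap v_\eps|\le C_\eps\phi^2$, so the other two are bounded independently of $\tau$ and vanish at critical points. The fields $Y_\tau$ are also uniformly bounded. On $\{\phi>0\}$ they converge to $Y=\grad^\top\phi-H\phi\,\nu$, and the Gauss equation yields
\begin{equation}\label{eq:divY}
\begin{aligned}
\frac{\div Y}{\phi}&=|A|^2-H^2+\ric(\nu,\nu)+\frac{|\grad^\top\phi|^2}{\phi^2}-\frac{H\phi_\nu}{\phi}\\
&=\Big(\frac1a-\frac14\Big)H^2+\frac R2+\frac{|\mathring A|^2}2+\frac{|\grad^\top\phi|^2}{\phi^2}-K.
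\end{aligned}
\end{equation}
Let $\psi\ge0$ be smooth on $[0,1]$. Apply the divergence theorem to $\psi(v_\eps)Y_\tau$ and let $\tau\to0$ using Fatou's lemma. The coarea formula, Sard's theorem and Gauss--Bonnet then give
\begin{equation}\label{eq:E}
\int_V\psi(v_\eps)\Big(\frac1a-\frac14\Big)H^2\phi+\int_V\psi'(v_\eps)H\phi^2\le4\pi N\int_0^1\psi+\psi(1)\int_\Sigma H\phi-\psi(0)\int_SH\phi.
\end{equation}
The choice $\psi=1$ shows that
\begin{equation}\label{eq:dissipation}
\limsup_{\eps\to0}\int_VH^2\phi\le16\pi N+4\int_\Sigma H|\grad v|-4\int_SH|\grad v|.
\end{equation}

\emph{Step 3: the limit $\eps\to0$.} The field $\phi^2\nu=-\phi\grad v_\eps$ is $C^1$, with divergence $-(\frac2a-1)H\phi^2$. Hence $J_\eps(s)=\int_{\{v_\eps=s\}}\phi^2$ is absolutely continuous, with
\[
J_\eps'(s)=\int_{\{v_\eps=s\}}\Big(\frac2a-1\Big)H\phi.
\]
By \eqref{eq:dissipation}, $J_\eps$ is bounded in $W^{1,1}(0,1)$, and so in $L^\infty$. Since $(J_\eps')^2\le CJ_\eps\int_{\{v_\eps=s\}}H^2$, it is then bounded in $W^{1,2}(0,1)$. For continuous $\xi$ we have
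\[
\int_0^1\xi J_\eps=\int_V\xi(v_\eps)\phi^3\longrightarrow\int_V\xi(v)|\grad v|^3=\int_0^1\xi J.
\]
Thus $J_\eps\to J$ weakly in $W^{1,2}$ and uniformly, and $J$ has the stated boundary values.

Next, $|\frac1a-\frac1{p-1}|\le C\eps^2/(\phi^2+\eps^2)$, so that
\[
\int_V\Big|\frac1a-\frac1{p-1}\Big|\,\big(|H|\phi^2+\phi^3\big)\le C\eps\int_V\big(|H|\phi+\phi^2\big)\longrightarrow0.
\]
As $\frac2{p-1}-1=k$, it follows that $\int_V\xi(v_\eps)H\phi^2\to\frac1k\int_0^1\xi J'$. For continuous $\lambda$, insert
\[
H^2\ge\frac{2\lambda(v_\eps)}kH\phi-\frac{\lambda(v_\eps)^2}{k^2}\phi^2
\]
into \eqref{eq:E}, let $\eps\to0$, and use $\frac1{p-1}-\frac14=k\sigma$. The result is
\[
\int_0^1\psi\big[\sigma(2\lambda J'-\lambda^2J)-4\pi Nk\big]+\int_0^1\psi'J'\le k\psi(1)\int_\Sigma H|\grad v|-k\psi(0)\int_SH|\grad v|.
\]
By density this holds for all $\lambda\in L^2$, which proves \eqref{eq:weak}. With $\lambda=0$ we see that $J'+4\pi Nks$ is non-decreasing. Letting $\psi$ concentrate at either endpoint gives \eqref{eq:ends}. In particular $J'$ is bounded.
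\end{proof}

\begin{corollary}\label{cor:lip}
Suppose that $\int_\Sigma H_+^2$, $\int_SH_-^2$ and $16\pi N$ are all at most $\beta^2$, where $\beta>0$. Then $\sqrt J$ is Lipschitz with constant $L=k\beta/2$.
\end{corollary}

\begin{proof}
Fix $\delta>0$ and put $\ell=\sqrt{J+\delta}$. Taking $\lambda=J'/(J+\delta)$ in \eqref{eq:weak} gives
\[
\ell''\ge\frac{(\ell')^2-4\pi Nk^2}{2k\ell}\ge\frac{(\ell'-L)(\ell'+L)}{2k\ell}.
\]
Therefore the two functions
\[
(\ell'\mp L)\exp\Big(-\int_0^s\frac{\ell'\pm L}{2k\ell}\Big)
\]
are non-decreasing. By \eqref{eq:ends} and Cauchy--Schwarz, $\ell'(1^-)\le L$ and $\ell'(0^+)\ge-L$. Hence $|\ell'|\le L$, and we let $\delta\to0$.
\end{proof}

\section{Behavior at Infinity}\label{sec:infinity}

The next lemma uses completeness but no curvature assumption.

\begin{lemma}\label{lem:exhaust}
For every compact set $Z\subset X$ and every $\delta>0$, there is a band $V\supset Z$ with $\int_SH_-^2<\delta$.
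\end{lemma}

\begin{proof}
We may assume that $Z$ is a closed metric neighborhood of $\Sigma$. Choose a smooth proper function $d$ on $X$, bounded below, such that $|\grad d|\le1$, $d<0$ on $Z$, and $0$ is a regular value. Choose a smooth function $\zeta\ge0$ on $[0,\infty)$ that vanishes on $[1,\infty)$ and satisfies $\zeta(0)>1+\max_{\{d=0\}}|H|$. For a regular value $T\ge3$ of $d$, put
\[
h(t)=\frac2{T-t},\qquad\text{so that}\qquad(h^2)'=h^3.
\]
Let $P$ denote perimeter in the interior of $X$, and let $F$ minimize
\[
P(F)+\int_{F\cap\{d>0\}}(h-\zeta)(d)\qquad\text{among sets with}\quad\{d\le0\}\subset F\subset\{d<T\}.
\]
The level sets of $d$ near $0$ are barriers by the choice of $\zeta$, and those near $T$ are barriers because $h\to\infty$. So, as usual for $\mu$-bubbles \cite{Gromov,CL}, the part $\Gamma$ of $\bd F$ in the interior of $X$ is a smooth closed surface in $\{0<d<T\}$ with $H=(\zeta-h)(d)$. In particular $H_-\le h(d)$.

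For $t\ge1$ put
\[
\alpha(t)=|\Gamma\cap\{d>t\}|,\qquad I(t)=\int_{F\cap\{d>t\}}h(d).
\]
Comparison with $\{d\le0\}$ gives $|\Gamma|+I(1)\le C_0$, where $C_0$ does not depend on $T$. Comparison with $F\cap\{d\le t\}$ gives
\[
\alpha(t)+I(t)\le|F\cap\{d=t\}|\qquad\text{for a.e. }t\in(1,T).
\]
By the coarea formula, $h(t)\,|F\cap\{d=t\}|\,dt\le-dI$ as measures. Consequently
\[
h^3\alpha\,dt\le-h^2\,dI-h^3I\,dt=-d(h^2I).
\]
Since $I$ vanishes near $T$, we obtain
\[
\int_\Gamma H_-^2\le\int_\Gamma h(d)^2\le h(1)^2|\Gamma|+\int_1^Th^3\alpha\,dt\le h(1)^2\big(|\Gamma|+I(1)\big)\le\frac{4C_0}{(T-1)^2}.
\]
This is less than $\delta$ for large $T$. Finally, discard the components of $F$ that do not meet $\Sigma$, and fill in the bounded components of the complement of what remains. The result is a band containing $Z$ whose outer boundary is a union of components of $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:limit}
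Let $u$ solve \eqref{eq:u} on $X$. Then $J(s)=\int_{\{u=s\}}|\grad u|^2$ agrees almost everywhere with a Lipschitz function on $[0,1]$ such that
\[
J(s)\le Cs^2,\qquad J(1)=\int_\Sigma|\grad u|^2,\qquad J'(1^-)\le k\int_\Sigma H|\grad u|.
\]
It satisfies \eqref{eq:weak} for every continuous $\lambda$ on $(0,1]$. Moreover $\int_{\{u=s\}}|\grad u|^{p-1}=C_p$ for $s=1$ and for a.e. $s\in(0,1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exhaust}, there is an increasing exhaustion of $X$ by bands $V_j$ with $\int_{S_j}H_-^2\le1$. Let $v_j$ and $J_j$ be the corresponding functions. The comparison principle shows that $v_j$ increases to $u$, and the convergence holds in $C^1$ on compact subsets of $X$.

On $\Sigma$ we have $|\grad v_j|\le|\grad v_1|$, so $J_j(1)$ and the fluxes \eqref{eq:flux} are bounded. By Corollary~\ref{cor:lip}, the functions $\sqrt{J_j}$ have a common Lipschitz constant $L$, and hence $J_j\le C$. It follows that the right side of \eqref{eq:dissipation} is bounded above independently of $j$.

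We claim that $J_j(0)\to0$. Fix $s\in(0,1)$ and $\delta,D>0$. Below, $C$ does not depend on $j$, $s$, $\delta$ or $D$. The set $\{u\ge s/2\}$ is compact and $X$ is complete. So there is a compactly supported Lipschitz function $0\le\eta\le1$ with $\eta=1$ on $\{u\ge s/2\}$ and $|\grad\eta|\le1/D$. Take $j$ so large that $\eta=0$ on $S_j$.

Let $v_\eps$ be the regularization of $v_j$, with $\phi$ and $\nu$ as before, and put $\Psi=(\phi-\delta)_+^2$. By \eqref{eq:a},
\[
|\div(\Psi\nu)|\le C|H|\phi^2,\qquad\text{and also}\qquad\Psi\le\phi^3/\delta.
\]
The Lipschitz field $\eta\,(s-v_\eps)_+\Psi\nu$ vanishes on $\bd V_j$, so the divergence theorem gives
\[
\frac1s\int_{\{v_\eps<s\}}\eta\Psi\phi\le\frac1{D\delta}\int_{V_j}\phi^3+C\Big(\int_{V_j}H^2\phi\Big)^{\frac12}\Big(\int_{\{v_\eps<s\}}\phi^3\Big)^{\frac12}.
\]
As $\eps\to0$, the last integral tends to $\int_0^sJ_j\le Cs$. Since $v_j\le u$, we have $\eta=1$ on $\{v_j>s/2\}$. Using the pointwise inequality $\phi^3\le4\Psi\phi+(2\delta)^{3-p}\phi^p$ together with \eqref{eq:flux} and \eqref{eq:dissipation}, we find in the limit that
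\[
\frac1s\int_{s/2}^sJ_j\le C\Big(\frac1{D\delta}+\sqrt s+\delta^{3-p}\Big).
\]
Let $j\to\infty$, then $D\to\infty$, and then $\delta\to0$. The Lipschitz bound now gives
\[
\limsup_{j\to\infty}\sqrt{J_j(0)}\le Ls+Cs^{1/4}.
\]
Since $s$ was arbitrary, the claim follows.

A subsequence of $J_j$ therefore converges uniformly to a Lipschitz function that is at most $L^2s^2$, and the derivatives converge weakly. The limit is $J$, because $\int_0^1\xi J_j=\int\xi(v_j)|\grad v_j|^3\to\int\xi(u)|\grad u|^3$ for every continuous $\xi$ vanishing near $0$. The value at $s=1$ and the inequality \eqref{eq:weak} pass to the limit. So does the bound
\[
J_j'(s)\le k\int_\Sigma H|\grad v_j|+4\pi Nk(1-s),
\]
which gives the estimate for $J'(1^-)$. The last assertion follows from \eqref{eq:flux}, since $\int|\grad v_j|^p\to C_p$.
\end{proof}

\section{Comparison with Schwarzschild}\label{sec:comparison}

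First suppose that $u$ has no critical points. Then the computation \eqref{eq:divY}, with $a=p-1$, gives the exact identities
\begin{equation}\label{eq:exact}
J'=k\int_{\{u=s\}}H\phi,\qquad J''=k\int_{\{u=s\}}\Big(k\sigma H^2+\frac R2+\frac{|\mathring A|^2}2+\frac{|\grad^\top\phi|^2}{\phi^2}-K\Big),
\end{equation}
where now $\phi=|\grad u|$. Let $u_\theta$ be the solution of \eqref{eq:u} on $M_\theta$, and let $J_\theta$ be its function $J$. This solution is radial, and $|\grad u_\theta|$ is a constant multiple of $r^{-2/(p-1)}$. So $u_\theta$ is comparable to $r^{-k}$, and $J_\theta(s)$ is comparable to $s^2$. By \eqref{eq:exact}, the function $J_*=NJ_\theta$ satisfies
\begin{equation}\label{eq:model}
J_*''=\sigma\frac{(J_*')^2}{J_*}-4\pi Nk,\qquad J_*'(1)=k\sqrt{16\pi N\theta\,J_*(1)}.
\end{equation}

\begin{proposition}\label{prop:comparison}
Suppose that $\int_\Sigma H_+^2\le16\pi N\theta$ and that $u$ solves \eqref{eq:u} on $X$. Then $J\le NJ_\theta$ on $(0,1]$. Consequently \eqref{eq:main} holds on $X$ for every $q\in(p,3)$.
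\end{proposition}

\begin{proof}
Put $y=J/J_*$ and $\rho=J_*^{2-2\sigma}$. By Proposition~\ref{prop:limit}, $y$ is bounded. Taking $\lambda=J_*'/J_*$ in \eqref{eq:weak} and using \eqref{eq:model}, we get
\begin{equation}\label{eq:y}
(\rho y')'\ge4\pi Nk\,\frac{\rho}{J_*}\,(y-1).
\end{equation}
At the boundary, Cauchy--Schwarz gives $J'(1^-)\le J_*'(1)\sqrt{y(1)}$. Since $J_*'(1)\ge0$, this means that $y'(1^-)\le0$ whenever $y(1)\ge1$.

Suppose that $(s_0,s_1)$ is a component of $\{s\in(0,1):y(s)>1\}$. Either $y(s_1)=1$, or else $s_1=1$ and $y(1)>1$. In both cases $y'(s_1^-)\le0$. By \eqref{eq:y}, $\rho y'$ is increasing on $(s_0,s_1)$, so $y$ is decreasing there. This forces $s_0=0$, and $y-1$ is bounded below by a positive constant on $(0,s_1/2)$. Integrate \eqref{eq:y} over $(s,2s)$ for small $s$, and recall that $J_*$ is comparable to $s^2$. We obtain $y'(s)\le-c/s$ with $c>0$, contradicting the boundedness of $y$. Hence $J\le J_*$.

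For the second inequality in \eqref{eq:main}, H\"older's inequality on $\Sigma$ gives
\[
C_p\le|\Sigma|^{\frac{3-p}2}J(1)^{\frac{p-1}2}\le|\Sigma|^{\frac{3-p}2}\big(NJ_\theta(1)\big)^{\frac{p-1}2},\qquad\text{while}\qquad K_p(\theta)=(4\pi)^{\frac{3-p}2}J_\theta(1)^{\frac{p-1}2}.
\]
Dividing the first relation by the second proves it.

For the first inequality, let $\gamma=\frac{3-q}{3-p}$, so that $q-1=\gamma(p-1)+2(1-\gamma)$. Define $G$ by requiring that $G(u_\theta)$ be the solution of \eqref{eq:u} on $M_\theta$ with exponent $q$. Then $G$ is smooth with $G'>0$ on $(0,1]$, $G(1)=1$ and $G(0^+)=0$. The functions $(G(u)-\delta)_+/(1-\delta)$ are admissible for $C_q$. Letting $\delta\to0$ and applying H\"older's inequality on each level set, we find
\begin{equation}\label{eq:chain}
C_q\le\int_0^1(G')^q\int_{\{u=s\}}|\grad u|^{q-1}\,da\,ds\le\int_0^1(G')^q\,C_p^{\gamma}J^{1-\gamma}\,ds\le C_p^\gamma N^{1-\gamma}\int_0^1(G')^qJ_\theta^{1-\gamma}\,ds.
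\end{equation}
On $M_\theta$, with $N=1$, every step is an equality. So the last integral equals $K_q(\theta)/K_p(\theta)^\gamma$. Therefore
\[
\frac{C_q}{NK_q(\theta)}\le\left(\frac{C_p}{NK_p(\theta)}\right)^{\gamma},
\]
which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities follow from Lemma~\ref{lem:type} and Proposition~\ref{prop:comparison}. By scaling, they are equalities when $M$ is homothetic to $M_\theta$.

Conversely, suppose that $N=1$ and that the first inequality is an equality. Then equality holds throughout \eqref{eq:chain}. Thus $J=J_\theta$, and H\"older's inequality is an equality on almost every level set. By the coarea formula and continuity,
\[
|\grad u|=\big(J_\theta(u)/C_p\big)^{\frac1{3-p}}\qquad\text{on }\{\grad u\ne0\}.
\]
The right side is continuous and positive on all of $M$. Hence the non-empty open set $\{\grad u\ne0\}$ is also closed, and $u$ has no critical points.

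Now $u$ is smooth, and its level sets are connected and equidistant. On each of them $\phi$ and $H=-(p-1)\phi_\nu/\phi$ are constant. Comparing \eqref{eq:exact} with \eqref{eq:model} gives
\[
\frac12\int_{\{u=s\}}\big(R+|\mathring A|^2\big)=2\pi\big(\chi(\{u=s\})-2\big)\le0.
\]
So $R=0$ and the level sets are umbilic spheres. Hence $g=dt^2+r(t)^2g_0$ for a metric $g_0$ on $S^2$, and $R=0$ forces $g_0$ to be round. A scalar flat, rotationally symmetric metric has constant Hawking mass and is a Schwarzschild metric. Finally, $J'(1)=J_\theta'(1)$ shows that $H\ge0$ on $\Sigma$ and $\int_\Sigma H^2=16\pi\theta$. Thus $M$ is homothetic to $M_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:f}]
The mass 2 horizon has area radius $4$, so $K_p=4^{3-p}K_p(0)$. Part (i) and the inequality in (ii) are therefore the case $\theta=0$ of Theorem~\ref{thm:main}.

To see that the factor in (ii) is optimal, fix distinct points $x_1,\dots,x_N\in\R^3$ and consider the Brill--Lindquist metrics
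\[
g_D=\Big(1+\sum_{i=1}^N\frac1{|x-Dx_i|}\Big)^4g_{\R^3}.
\]
As $D\to\infty$, they converge smoothly around each point $Dx_i$ to mass 2 Schwarzschild. Its horizon is strictly stable, so it persists as a nearby minimal sphere for $g_D$. Let $M_D$ be the region outside these $N$ spheres.

Transplanting compactly supported test functions gives $\limsup C_p(M_D)\le NK_p$. The metric $g_D$ is uniformly equivalent to the Euclidean metric on $M_D$, so the solutions of \eqref{eq:u} are bounded in $L^{3p/(3-p)}$. Around each sphere they subconverge to a function of this class that equals $1$ on the horizon, and such a function has $p$-energy at least $K_p$. Hence $C_p(M_D)\to NK_p$. That is, $f(p)\to2N^{1/(3-p)}$ for every $p$, which saturates (ii).
\end{proof}

\section{The Isoperimetric Inequality}\label{sec:iso}

In this section $M$ is as in Theorem~\ref{thm:iso}. We first replace a given domain by one with controlled mean curvature.

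\begin{lemma}\label{lem:select}
Let $\kappa>\kappa_1$. There is a compact connected smooth domain $\Omega\subset M$, whose complement has no bounded component, such that
\[
r_1(\Omega)<\kappa\,r_V(\Omega)\qquad\text{and}\qquad\int_{\bd\Omega}H_+^2\le16\pi\kappa^6.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=6\sqrt\pi\,\kappa^3$. The inequality $r_1(E)<\kappa r_V(E)$ is equivalent to $|\bd E|^{3/2}<\Lambda|E|$. Fix a domain $E$ satisfying it and a bounded smooth open set $U\supset E$. Let $U'\subset U$ be a thin collar of $\bd U$ whose closure is disjoint from $E$. Choose a smooth function $\mu\le1$ on $\overline U$ with $\mu=1$ on $E$ and $\mu\le-B$ on $U'$, where $B$ is a large constant. Let $F$ minimize
\[
P(F)^{3/2}-\Lambda\int_F\mu
\]
among sets $F\subset U$ of finite perimeter in $M$. A minimizer exists by the direct method. Comparison with $E$ shows that the minimum is negative, so
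\begin{equation}\label{eq:F}
0<P(F)^{3/2}<\Lambda|F|\le\Lambda|U|.
\end{equation}

Apply the divergence theorem to the unit normal field of the surfaces parallel to $\bd U$. It shows that deleting $F\cap U'$ raises $P(F)$ by at most $C|F\cap U'|$. By \eqref{eq:F}, it raises $P(F)^{3/2}$ by at most $C'|F\cap U'|$, where $C'$ does not depend on $B$. It lowers the other term by at least $\Lambda B|F\cap U'|$. So for large $B$ the set $F$ avoids $U'$.

If $F'\subset U$ has $P(F')<P(F)$, minimality gives
\[
P(F)^{1/2}\big(P(F)-P(F')\big)\le P(F)^{3/2}-P(F')^{3/2}\le\Lambda\|\mu\|_\infty|F\triangle F'|.
\]
Thus $F$ is an almost minimizer of perimeter, and in dimension three its boundary is $C^{1,\alpha}$ \cite{Maggi}. The first variation formula gives $\frac32P(F)^{1/2}H=\Lambda\mu$. So $\bd F$ is smooth, and
\[
\int_{\bd F}H_+^2\le\frac49\Lambda^2=16\pi\kappa^6.
\]
The components $F_i$ of $F$ satisfy $\sum P(F_i)^{3/2}\le P(F)^{3/2}<\Lambda\sum|F_i|$, so one of them has $P(F_i)^{3/2}<\Lambda|F_i|$. Let $\Omega$ be its union with the bounded components of its complement. This only adds volume and removes boundary components.
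\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Since $\kappa_q\le1$, we may assume that $\kappa_1<1$ and $\kappa_q>0$. Then $(S_q)$ holds. Fix $\kappa\in(\kappa_1,1)$, take $\Omega$ from Lemma~\ref{lem:select}, and let $X=M\setminus\operatorname{int}\Omega$. By Lemma~\ref{lem:type}, $X$ has type $N$.

We check that \eqref{eq:u} is solvable on $X$ with exponent $q$. The $q$-harmonic functions $v_j$ of an increasing exhaustion by bands increase to a $q$-harmonic function $u$ with $u=1$ on $\bd\Omega$. Their energies decrease, so $(S_q)$ gives $u\in L^{3q/(3-q)}$. Moser iteration uses only $(S_q)$ and distance cutoffs, and it gives
\[
u(x)\le C\|u\|_{L^{3q/(3-q)}(B_1(x))}\qquad\text{whenever }\operatorname{dist}(x,\Omega)>1,
\]
with $C$ independent of $x$; compare \cite{PST}. Hence $u\to0$ at infinity.

Since $\int_{\bd\Omega}H_+^2\le16\pi N$, Proposition~\ref{prop:comparison} applies with $\theta=1$ and with $q$ in the role of $p$. The constant $K_q(1)$ is the $q$-capacity of the Euclidean unit ball. So the second inequality in \eqref{eq:main} becomes
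\[
r_q(\Omega)\le N^{\frac1{3-q}-\frac12}\,r_1(\Omega)<N^{\frac{q-1}{2(3-q)}}\,\kappa\,r_V(\Omega).
\]
Thus $\kappa_q\le N^{\frac{q-1}{2(3-q)}}\kappa$, and we let $\kappa$ decrease to $\kappa_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sobolev}]
Theorem~\ref{thm:iso} and Maz'ya's inequality show that the constants $\kappa_p$ are either all positive or all zero. The stated $L^2$ inequality gives $|E|^{1/3}\le \mathcal S\capa_2(E)=4\pi \mathcal Sr_2(E)$ for all $E$. By Theorem~\ref{thm:iso} with $q=2$, it follows that $|E|^{1/3}\le4\pi \mathcal S\sqrt N\,r_1(E)$ for all $E$. This is the claimed inequality.
\end{proof}

\begin{remark}\label{rem:refined}
We could have taken $\theta=\kappa^6/N$ in the proof of Theorem~\ref{thm:iso}. Since $K_2(\theta)=2\pi(1+\sqrt\theta)$, for $q=2$ this gives the stronger estimate
\[
\kappa_2\le\tfrac12\big(\sqrt N+\kappa_1^3\big)\kappa_1.
\]
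\end{remark}

\begin{remark}\label{rem:ends}
The dependence on topology is necessary. For large $N$, choose points $x_1,\dots,x_N\in S^3\subset\R^4$ at mutual distances at least $cN^{-1/3}$. On $S^3\setminus\{x_1,\dots,x_N\}$ set
\[
g=\omega^4g_{S^3},\qquad\omega(x)=\frac1N\sum_{i=1}^N\frac1{|x-x_i|}.
\]
This manifold is complete and scalar flat, with $b_1=0$ and $N$ ends. By conformal invariance it satisfies $(S_2)$ with the Euclidean constant, so $\kappa_2\ge c$ independently of $N$. Let $E$ be the complement of the balls $\{|x-x_i|<1/N\}$. The separation of the points gives $\frac12\le\omega\le C$ on $E$. Hence $|E|\ge c$ and $|\bd E|\le C/N$, so that $\kappa_1\le CN^{-1/2}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMMO} V. Agostiniani, C. Mantegazza, L. Mazzieri and F. Oronzio, \emph{Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.

\bibitem{BPP} L. Benatti, A. Pluda and M. Pozzetta, \emph{Fine properties of nonlinear potentials and a unified perspective on monotonicity formulas}, arXiv:2411.06462.

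\bibitem{Bray} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. 59 (2001), 177--267.

\bibitem{BM} H. Bray and P. Miao, \emph{On the capacity of surfaces in manifolds with nonnegative scalar curvature}, Invent. Math. 172 (2008), 459--475.

\bibitem{Buser} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 213--230.

\bibitem{CCLT} P.-Y. Chan, J. Chu, M.-C. Lee and T.-Y. Tsang, \emph{Monotonicity of the $p$-Green functions}, Int. Math. Res. Not. (2024).

\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.

\bibitem{CoL} T. Coulhon and M. Ledoux, \emph{Isop\'erim\'etrie, d\'ecroissance du noyau de la chaleur et transformations de Riesz: un contre-exemple}, Ark. Mat. 32 (1994), 63--77.

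\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{Gromov} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, Vol. 1, World Scientific, 2023.

\bibitem{He} D. He, \emph{Isoperimetric inequality on manifolds with quadratically decaying curvature}, arXiv:2506.13365.

\bibitem{HMT} S. Hirsch, P. Miao and L.-F. Tam, \emph{Monotone quantities of $p$-harmonic functions and their applications}, arXiv:2211.06939.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.

\bibitem{Lieb} G. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

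\bibitem{MY} L. Mazurowski and X. Yao, \emph{Monotone quantities for $p$-harmonic functions and the sharp $p$-Penrose inequality}, arXiv:2305.19784.

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Milman} E. Milman, \emph{A converse to Maz'ya's inequality for capacities under curvature lower bound}, arXiv:0903.4822.

\bibitem{MW1} O. Munteanu and J. Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. (2023).

\bibitem{MW2} O. Munteanu and J. Wang, \emph{Bottom spectrum and parabolicity of 3-manifolds with scalar curvature lower bound}, arXiv:2607.06508.

\bibitem{PST} S. Pigola, A. Setti and M. Troyanov, \emph{The connectivity at infinity of a manifold and $L^{q,p}$-Sobolev inequalities}, Expo. Math. 32 (2014), 365--383.

\bibitem{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.

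\bibitem{Var1} N. Varopoulos, \emph{Hardy--Littlewood theory for semigroups}, J. Funct. Anal. 63 (1985), 240--260.

\bibitem{Var2} N. Varopoulos, \emph{Small time Gaussian estimates of heat diffusion kernels. I}, Bull. Sci. Math. 113 (1989), 253--277.

\bibitem{XYZ} C. Xia, J. Yin and X. Zhou, \emph{New monotonicity for $p$-capacitary functions in 3-manifolds with nonnegative scalar curvature}, arXiv:2306.00744.

\bibitem{Xiao} J. Xiao, \emph{The $p$-harmonic capacity of an asymptotically flat 3-manifold with non-negative scalar curvature}, Ann. Henri Poincar\'e 17 (2016), 2265--2283.

\bibitem{Xu} K. Xu, \emph{Isoperimetry and the properness of weak inverse mean curvature flow}, arXiv:2307.00725.

\end{thebibliography}

\end{document}
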